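\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{{\mathbb F}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{On sets of vectors which are almost arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An arc of the $k$-dimensional vector space over $\F_q$ is a set of vectors any $k$ of which form a basis. We prove that a set which fails this condition must fail it many times. If $q=ab$, $k\geqslant b$ and $n\geqslant k+a$, then $n$ vectors either form an arc or have at least $\binom{n-a-b}{k-b}$ dependent subsets of size $k$. It follows that, for $q$ a square, a matrix over $\F_q$ whose minors of order at most $\sqrt q$ are non-zero has no zero minor of any order. The bound $\sqrt q$ is best possible. We also obtain a version, in every characteristic, of the theorem that large arcs in spaces of even order have a unique completion, and an explicit excluded minor for the matroids representable over any field of square order. For codes, the results say that the maximum distance separable property can be read off from the codewords of small information weight.
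\end{abstract}

\section{Introduction}

Throughout, $q$ is a power of a prime $p$, and $\V_k(\F_q)$ is the vector space of dimension $k$ over the field with $q$ elements. We fix a factorisation
$$
q=ab
$$
into positive integers, which are necessarily powers of $p$.

Let $S$ be a collection of $n\geqslant k$ vectors of $\V_k(\F_q)$. Its members are distinguished by their indices, so repeated vectors and the zero vector are allowed. A $k$-subset of $S$ is \emph{singular} if it is linearly dependent, and $S$ is an \emph{arc} if it has no singular $k$-subset.

A linear code is maximum distance separable (MDS) precisely when the columns of a generator matrix form an arc. For a generator matrix $(I\,|\,M)$, this says that every minor of $M$, of every order, is non-zero; see \cite[Chapter 11]{MS1977}.

Most work on arcs concerns their size. The MDS conjecture states that an arc has at most $q+1$ vectors when $4\leqslant k\leqslant q-2$. Ball \cite{Ball2012} proved it for $q$ prime. Chen and Huang \cite{CH2026}, who also report an independent proof by Kumar, proved it for $q$ even. For odd $q$, Fan \cite{Fan2026} proved it for $k\leqslant((p-2)q+6p-10)/(2p-3)$. Earlier results are surveyed in \cite{BL2019}.

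A second line of work asks how much of a set has to be examined in order to decide whether it is an arc, or can be enlarged to one. Ball and De Beule \cite{BDB2017} showed that, for $q$ odd, any $3k-6$ points of a normal rational curve already obstruct an extension to an arc of size $q+2$. For $q$ even, an arc of size at least $q/2+k-1$ lies in a unique complete arc. This comes from Segre's envelope \cite{Segre1967} in the plane and from the work of Blokhuis, Bruen and Thas \cite{BBT1990} in higher dimensions. In the opposite direction, over a sufficiently large field any one of the $\binom nk$ conditions defining an arc can fail on its own, and deciding whether a code is MDS is computationally hard \cite{Vardy1997}.

Our main result shows that, over a field which is not prime, the conditions are already tied to one another when $k$ and $n-k$ are of order $\sqrt{pq}$. Nothing is assumed about the vectors.

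\begin{theorem}\label{main}
Let $q=ab$, $k\geqslant b$ and $n\geqslant k+a$. A collection of $n$ vectors of $\V_k(\F_q)$ which is not an arc has at least
$$
\binom{n-a-b}{k-b}
$$
singular $k$-subsets.
\end{theorem}

For $b=1$ and $k=2$ this is the pigeonhole principle on the projective line. For $b=2$ and $k=3$ it contains the familiar consequence of Segre's envelope that a point which does not extend a planar arc of size $m$ lies on at least $m-q/2-1$ secants. A hyperoval together with one further point attains the bound in that case. The strongest consequences come from taking $a$ and $b$ as nearly equal as possible.

\begin{theorem}\label{minors}
Let $q=ab$ and let $M$ be a matrix over $\F_q$ of any size. If every minor of $M$ of order at most $\max\{a,b\}$ is non-zero, then every minor of $M$ is non-zero.

In particular, it suffices to examine the minors of order at most $\sqrt q$ if $q$ is a square, and those of order at most $\sqrt{pq}$ otherwise. For every $q$ there is a singular matrix of order $\lfloor\sqrt q\rfloor$ all of whose proper minors are non-zero, so the bound is exact for square $q$.
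\end{theorem}

For comparison, a singular matrix of order $\ell$ with non-zero proper minors gives an arc of size $2\ell-1$ in dimension $\ell$. Even the full MDS conjecture therefore bounds $\ell$ only by about $q/2$.

The next theorem says that extensions of an arc are compatible as soon as they are compatible $b-1$ at a time.

\begin{theorem}\label{completion}
Let $q=ab$ with $2\leqslant b<k$. Let $S$ be an arc of $\V_k(\F_q)$ with $|S|\geqslant k+a-b+1$, and let $T$ be a set of further vectors, any $b$ of which are linearly independent. If $S\cup U$ is an arc for every $U\subseteq T$ with $|U|\leqslant b-1$, then $S\cup T$ is an arc.
\end{theorem}

Taking $b=2$, and letting $T$ consist of one vector for each projective point that extends $S$, we recover the unique completion theorem above with the same bound. In characteristic three, the case $b=3$ applies to arcs of size $q/3+k-2$.

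Let $P_{k,r}$ be the matroid of rank $k$ on $k+r$ elements in which exactly one $k$-subset is not a basis. The matroid $P_{3,3}$, usually called $P_6$, is one of the excluded minors for representability over $\F_4$; see \cite{GGK2000}. It turns out to be the first member of an infinite family.

\begin{theorem}\label{matroid}
Let $k,r\geqslant 1$.
\begin{enumerate}
\item[(i)] If $kr\leqslant q$, then $P_{k,r}$ is representable over $\F_q$.
\item[(ii)] If $q=ab$, $k>b$ and $r>a$, then it is not. This applies, for some factorisation, whenever $(k-1)(r-1)\geqslant pq$.
\item[(iii)] If $q$ is a square, then $P_{\sqrt q+1,\sqrt q+1}$ is an excluded minor for representability over $\F_q$.
\end{enumerate}
\end{theorem}

In the language of codes, Theorems~\ref{main} and~\ref{minors} give the following.

\begin{theorem}\label{codes}
Let $q=ab$ and consider a linear code of length $n$ and dimension $k$ over $\F_q$, with a fixed information set.
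\begin{enumerate}
\item[(i)] If the code is not MDS, then it has a non-zero codeword of weight at most $n-k$ with at most $\max\{a,b\}$ non-zero coordinates in the information set.
\item[(ii)] If the minimum distance is $n-k$, where $k\geqslant b$ and $n\geqslant k+a$, then there are at least $(q-1)\binom{n-a-b}{k-b}$ codewords of minimum weight.
\end{enumerate}
\end{theorem}

The proofs use neither Segre's lemma of tangents nor any hypothesis that the set is large. We pair the code with a Frobenius twist of its dual. The factorisation $q=ab$ gives two different orthogonality relations between them, and these produce a polynomial that vanishes at all but one point of a finite set on which this is impossible. A Frobenius map of exponent $q/2$ also underlies the work in even characteristic in \cite{CH2026}, where it is combined with the tangent envelope.

\section{A set of equations associated with two arcs}

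Suppose that $(v_i)_{i\in I}$ is an arc of $\V_k(\F_q)$. For an ordered $(k-1)$-subset $C$ of $I$, let $x_C$ be the vector determined by
$$
v\cdot x_C=\det(v,C)\qquad\text{for all } v\in\V_k(\F_q).
$$
Here $\cdot$ is the standard scalar product, and the rows of the determinant are $v$ followed by the vectors $v_i$, $i\in C$. Thus $v_i\cdot x_C=0$ if and only if $i\in C$.

The first lemma is well known.

\begin{lemma}\label{span}
If $|I|\geqslant d+k-1$, then the products $\prod_{i\in Z}(v_i\cdot X)$, where $Z$ runs over the $d$-subsets of $I$, span the space of homogeneous polynomials of degree $d$ in $X=(X_1,\ldots,X_k)$.
\end{lemma}

\begin{proof}
Choose a subset $I'$ of $I$ of size $d+k-1$ and consider only the sets $Z\subseteq I'$. For a $(k-1)$-subset $C$ of $I'$, the product belonging to $Z$ is non-zero at $x_C$ if and only if $C=I'\setminus Z$. These products are therefore linearly independent. There are $\binom{d+k-1}{d}$ of them, which is the dimension of the space.
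\end{proof}

Now let $k,r\geqslant2$ and let $I$ be an ordered set of size $k+r-2$. Let $(v_i)_{i\in I}$ be an arc of $\V_k(\F_q)$ and let $(w_i)_{i\in I}$ be an arc of $\V_r(\F_q)$. No relation between the two arcs is assumed. For an ordered $(r-1)$-subset $D$ of $I$, define $y_D$ from the second arc in the same way that $x_C$ was defined from the first. If $C$ and $D$ partition $I$, let $\sgn(C,D)$ be the sign of the permutation of $I$ obtained by listing $C$ and then $D$.

\begin{lemma}\label{theeqn}
Let $F(X,Y)$ be homogeneous of degree $r-2$ in $X=(X_1,\ldots,X_k)$ and homogeneous of degree $k-2$ in $Y=(Y_1,\ldots,Y_r)$. Then
$$
\sum_{C}\ \sgn(C,D)\,\frac{F(x_C,y_D)}{\prod_{i\in D}(v_i\cdot x_C)\ \prod_{i\in C}(w_i\cdot y_D)}=0,
$$
where $C$ runs over the $(k-1)$-subsets of $I$ and $D=I\setminus C$. In particular, $F$ cannot be non-zero at exactly one of the points $(x_C,y_D)$.
\end{lemma}

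\begin{proof}
The fraction is homogeneous of degree $-1$ in $x_C$. Transposing two elements of $C$ changes the sign of $x_C$ and of $\sgn(C,D)$, so the summand does not depend on the order chosen for $C$. The same holds for $D$.

By Lemma~\ref{span}, applied to each of the arcs, it is enough to treat
$$
F=\prod_{i\in D_0}(v_i\cdot X)\prod_{i\in C_0}(w_i\cdot Y),\qquad |D_0|=r-2,\quad |C_0|=k-2.
$$
The summand belonging to $C$ is then zero unless $C_0\subset C$ and $D_0\subset D$. If $C_0$ and $D_0$ meet, every summand is zero. Otherwise $I=C_0\cup D_0\cup\{i,j\}$ for two further indices $i$ and $j$, and the sum is
$$
\frac{\sgn(C_0,i,D_0,j)}{\det(v_j,C_0,v_i)\,\det(w_i,D_0,w_j)}
+\frac{\sgn(C_0,j,D_0,i)}{\det(v_i,C_0,v_j)\,\det(w_j,D_0,w_i)}.
$$
Exchanging $i$ and $j$ changes the sign of both determinants, so the denominators are equal. The numerators are opposite, so the sum is zero.
\end{proof}

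The points $(x_C,y_D)$ are the common zeros of the forms $(v_i\cdot X)(w_i\cdot Y)$, $i\in I$, on a product of two projective spaces. Lemma~\ref{theeqn} is the global residue theorem for this complete intersection, and its last sentence is the Cayley--Bacharach property; compare \cite{GH1978}.

\section{Sets with one singular subset}

In this section
$$
k=b+1,\qquad r=a+1,\qquad n=k+r,
$$
and $v_1,\ldots,v_n$ are vectors which span $\V_k(\F_q)$.

Let $h_1,\ldots,h_n\in\V_r(\F_q)$ be the columns of a parity check matrix of the code whose generator matrix has columns $v_1,\ldots,v_n$. In coordinates,
\begin{equation}\label{orth}
\sum_{i=1}^n v_{ij}h_{il}=0\qquad(1\leqslant j\leqslant k,\ 1\leqslant l\leqslant r).
\end{equation}
Let $w_i$ be obtained from $h_i$ by raising each coordinate to the power $a$.

\begin{lemma}\label{complement}
Let $E$ be a $k$-subset of $\{1,\ldots,n\}$. The vectors $v_i$, $i\in E$, are dependent if and only if the vectors $w_i$, $i\notin E$, are dependent.
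\end{lemma}

\begin{proof}
The vectors $v_i$, $i\in E$, are dependent if and only if some non-zero codeword vanishes on $E$. Such a codeword is the same thing as a linear dependence among the $h_i$, $i\notin E$. Since $x\mapsto x^a$ is an automorphism of $\F_q$, replacing $h_i$ by $w_i$ does not affect dependence.
\end{proof}

Define the linear forms
$$
c_i=v_i\cdot X,\qquad u_i=w_i\cdot Y.
$$

\begin{lemma}\label{tworelations}
As polynomials in $X$ and $Y$,
$$
\sum_{i=1}^n c_i^{\,a}\,u_i=0\qquad\text{and}\qquad\sum_{i=1}^n c_i\,u_i^{\,b}=0.
$$
\end{lemma}

\begin{proof}
Since $a$ and $b$ are powers of $p$, we have $c_i^{\,a}=\sum_j v_{ij}^{\,a}X_j^a$ and $u_i^{\,b}=\sum_l h_{il}^{\,ab}Y_l^b$. The first sum is therefore a combination of the monomials $X_j^aY_l$, with coefficients
$$
\sum_i v_{ij}^{\,a}h_{il}^{\,a}=\Big(\sum_i v_{ij}h_{il}\Big)^a.
$$
The second is a combination of the monomials $X_jY_l^b$, with coefficients
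$$
\sum_i v_{ij}h_{il}^{\,q}=\sum_i v_{ij}h_{il}.
$$
All of these vanish by \eqref{orth}.
\end{proof}

\begin{lemma}\label{notone}
No collection of $a+b+2$ vectors of $\V_{b+1}(\F_q)$ has exactly one singular $(b+1)$-subset.
\end{lemma}

\begin{proof}
Suppose that $E\subset\{1,\ldots,n\}$ indexes the only singular $k$-subset of $v_1,\ldots,v_n$. The other $k$-subsets are bases, so the vectors span and the notation above applies. By Lemma~\ref{complement}, the complement $E^c$ indexes the only singular $r$-subset of $w_1,\ldots,w_n$.

Choose $s\in E$ and $t\in E^c$, and let $I=\{1,\ldots,n\}\setminus\{s,t\}$. This set has size $k+r-2$ and contains neither $E$ nor $E^c$. Hence $(v_i)_{i\in I}$ and $(w_i)_{i\in I}$ are both arcs. We will apply Lemma~\ref{theeqn} to
$$
F=c_t^{\,a-1}u_s^{\,b-1}-c_s^{\,a-1}u_t^{\,b-1},
$$
which has degree $a-1=r-2$ in $X$ and degree $b-1=k-2$ in $Y$.

Let $C$ be a $(k-1)$-subset of $I$, let $D=I\setminus C$, and evaluate all forms at $(x_C,y_D)$. We have $c_i=0$ for $i\in C$ and $u_i=0$ for $i\in D$. So only the indices $s$ and $t$ contribute to the sums in Lemma~\ref{tworelations}, and
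$$
c_t^{\,a}u_t=-c_s^{\,a}u_s,\qquad c_tu_t^{\,b}=-c_su_s^{\,b}.
$$
It follows that
\begin{equation}\label{vanish}
c_tu_tF=u_s^{\,b-1}\,(c_t^{\,a}u_t)-c_s^{\,a-1}\,(c_tu_t^{\,b})=-c_s^{\,a}u_s^{\,b}+c_s^{\,a}u_s^{\,b}=0.
\end{equation}

Since $t\notin E$, the set $C\cup\{t\}$ is not $E$, so $c_t=\det(v_t,C)\neq0$. Moreover, $u_t=\det(w_t,D)$ is zero only if $D\cup\{t\}=E^c$, that is, only if $C=E\setminus\{s\}$. By \eqref{vanish}, $F(x_C,y_D)=0$ for every $C\neq E\setminus\{s\}$.

It remains to consider $C=E\setminus\{s\}$. Here $c_s=u_t=0$. We have already seen that $c_t\neq0$, and $u_s\neq0$ because $D\cup\{s\}\neq E^c$. At least one of $a$ and $b$ exceeds $1$, so the second term of $F$ vanishes and
$$
F(x_C,y_D)=c_t^{\,a-1}u_s^{\,b-1}\neq0.
$$
Thus $F$ is non-zero at exactly one of the points $(x_C,y_D)$, contrary to Lemma~\ref{theeqn}.
\end{proof}

\section{Sets with few singular subsets}

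We return to arbitrary $k$ and $n$.

Let $\cZ$ be a family of $k$-subsets of an $n$-set, and let $\alpha$ and $\beta$ be non-negative integers. We say that $\cZ$ has \emph{property $(\alpha,\beta)$} if the following holds. For every $E\in\cZ$, every $(\beta+1)$-subset $A$ of $E$ and every $(\alpha+1)$-set $B$ disjoint from $E$, there is an $E'\in\cZ$ with
$$
E'\neq E\qquad\text{and}\qquad E\setminus A\subseteq E'\subseteq E\cup B.
$$

\begin{lemma}\label{box}
The singular $k$-subsets of any collection of vectors of $\V_k(\F_q)$ form a family with property $(a,b)$.
\end{lemma}

\begin{proof}
Let $E$, $A$ and $B$ be as in the definition. If $E\setminus A$ is linearly dependent, then every $k$-set containing it is singular, and we obtain $E'$ by replacing an element of $A$ with an element of $B$.

Otherwise the quotient of $\V_k(\F_q)$ by $\langle E\setminus A\rangle$ has dimension $b+1$. The images of $A\cup B$ are $a+b+2$ vectors of this quotient. A $(b+1)$-subset $A'$ of $A\cup B$ has dependent image if and only if $(E\setminus A)\cup A'$ is singular. This happens for $A'=A$, so by Lemma~\ref{notone} it happens for some $A'\neq A$.
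\end{proof}

The following is a deletion and contraction argument of the kind used for the Sauer--Shelah lemma.

\begin{lemma}\label{count}
Let $k\geqslant\beta$ and $n\geqslant k+\alpha$. A non-empty family $\cZ$ of $k$-subsets of an $n$-set with property $(\alpha,\beta)$ has at least $\binom{n-\alpha-\beta}{k-\beta}$ members.
\end{lemma}

\begin{proof}
We use induction on $n$. If $k=\beta$ or $n=k+\alpha$, the bound is $1$ and there is nothing to prove. So assume that $k>\beta$ and $n>k+\alpha$. Fix an element $z$ of the ground set and put
$$
\cZ_0=\{E\in\cZ \mid z\notin E\},\qquad \cZ_1=\{E\setminus\{z\} \mid z\in E\in\cZ\}.
$$
Regard these as families on the remaining $n-1$ elements. Both have property $(\alpha,\beta)$, because if $z\notin A\cup B$ then $E'$ contains $z$ exactly when $E$ does.

If both families are non-empty, then by induction
$$
|\cZ|\geqslant\binom{n-1-\alpha-\beta}{k-\beta}+\binom{n-1-\alpha-\beta}{k-1-\beta}=\binom{n-\alpha-\beta}{k-\beta}.
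$$

Suppose that $\cZ_0$ is empty, so that every member of $\cZ$ contains $z$. Then $\beta\geqslant1$, since for $\beta=0$ the choice $A=\{z\}$ would give a member $E'$ not containing $z$. Applying the property with sets $A$ that contain $z$ shows that $\cZ_1$ has property $(\alpha,\beta-1)$. By induction,
$$
|\cZ|=|\cZ_1|\geqslant\binom{(n-1)-\alpha-(\beta-1)}{(k-1)-(\beta-1)}=\binom{n-\alpha-\beta}{k-\beta}.
$$

Finally, suppose that $\cZ_1$ is empty. In the same way, using sets $B$ that contain $z$, we find that $\alpha\geqslant1$ and that $\cZ_0$ has property $(\alpha-1,\beta)$. Induction gives the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Lemma~\ref{box} and Lemma~\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minors}]
Suppose that $M$ has a zero minor, and let $N$ be a singular square submatrix of least order $\ell$. By hypothesis, $\ell>a$ and $\ell>b$. The $\ell\times\ell$ minors of $(I\,|\,N)$ are, up to sign, the minors of $N$ of all orders, the empty minor being $1$. So the $2\ell$ columns of $(I\,|\,N)$ have exactly one singular $\ell$-subset. Theorem~\ref{main} gives at least $\binom{2\ell-a-b}{\ell-b}\geqslant2$, a contradiction.

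If $q$ is a square we take $a=b=\sqrt q$, and otherwise we take $a=\sqrt{pq}$ and $b=\sqrt{q/p}$. The matrices in the last sentence of the theorem are constructed in Lemma~\ref{torus} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{completion}]
Suppose that $S\cup T$ is not an arc, and let $U\subseteq T$ be minimal such that $S\cup U$ is not an arc. By hypothesis, $|U|\geqslant b$. By minimality, every singular $k$-subset of $S\cup U$ contains $U$. Let $E$ be one of them. Since
$$
|S\setminus E|=|S|-k+|U|\geqslant a+1,
$$
we can choose an $(a+1)$-subset $B$ of $S\setminus E$.

If $|U|\geqslant b+1$, let $A$ be a $(b+1)$-subset of $U$. The singular set $E'$ given by Lemma~\ref{box} omits an element of $A$, and so does not contain $U$. This is a contradiction.

Hence $|U|=b$, and $U$ is linearly independent. For each $x\in U$, the set $E\setminus\{x\}$ lies in the arc $S\cup(U\setminus\{x\})$ and is therefore independent. So $E$ spans a hyperplane $H$ and satisfies a linear relation which is unique up to a scalar. As $U$ is independent, this relation involves some $y\in E\setminus U$, and then $E\setminus\{y\}$ spans $H$.

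Apply Lemma~\ref{box} with $A=U\cup\{y\}$. The resulting singular set $E'$ contains $U$, so $E'=(E\setminus\{y\})\cup\{z\}$ for some $z\in B$. Since $E'$ is singular, $z\in H$. For any $x\in U$, the $k$-set $(E\setminus\{x\})\cup\{z\}$ now lies in $H$ and does not contain $U$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{codes}]
(i) Write a generator matrix as $(I\,|\,M)$, with $I$ on the given information set. Since the code is not MDS, Theorem~\ref{minors} gives a singular square submatrix of $M$ of some order $\ell\leqslant\max\{a,b\}$. A dependence among its rows gives a non-zero codeword with at most $\ell$ non-zero coordinates in the information set and at least $\ell$ zeros outside it. This codeword has weight at most $n-k$.

(ii) Each singular $k$-subset of the columns of a generator matrix is contained in the zero set of a non-zero codeword. Since the minimum distance is $n-k$, it is the whole zero set. Different singular subsets therefore give different codewords, and each gives at least $q-1$ of them. Now apply Theorem~\ref{main}.
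\end{proof}

\section{Sets with one singular subset below the bound}

The examples use a standard device, see for instance \cite{RL1989}: one arranges that a $k$-subset is singular exactly when it has a prescribed sum in an abelian group. The sum of a $k$-subset of $\{1,\ldots,k+r\}$ exceeds $1+\cdots+k$ by an integer between $0$ and $kr$. So we have the following observation.
\begin{equation}\label{interval}
\parbox{0.85\textwidth}{If $m>kr$, then $\{1,\ldots,k\}$ is the only $k$-subset of $\{1,\ldots,k+r\}$ whose sum is congruent to $1+\cdots+k$ modulo $m$.}
\end{equation}

\begin{lemma}\label{torus}
If $k,r\geqslant1$ and $kr\leqslant q$, then there are $k+r$ vectors of $\V_k(\F_q)$ with exactly one singular $k$-subset. Consequently, there is a singular matrix of order $\lfloor\sqrt q\rfloor$ over $\F_q$ all of whose proper minors are non-zero.
\end{lemma}

\begin{proof}
Let $\omega\in\F_{q^2}\setminus\F_q$, and let $g$ generate the cyclic group $\F_{q^2}^*/\F_q^*$ of order $q+1$. For $1\leqslant i\leqslant k+r$, choose a binary linear form $L_i$ over $\F_q$ such that $L_i(\omega,1)$ represents $g^i$. Since $k+r\leqslant kr+1\leqslant q+1$, no two of these forms are proportional. Let $z_i\in\F_q^2$ be a non-zero vector with $L_i(z_i)=0$.

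Put $\lambda=\prod_{i=1}^kL_i(\omega,1)$, and let $W$ be the space of binary forms $f$ of degree $k$ over $\F_q$ for which $f(\omega,1)\in\lambda\F_q$. Evaluation at $(\omega,1)$ maps the $(k+1)$-dimensional space of all such forms onto $\F_{q^2}$, so $W$ has dimension $k$. Let $v_i$ be the vector of the dual space of $W$ given by $f\mapsto f(z_i)$.

A $k$-set $E$ of indices is singular if and only if some non-zero $f\in W$ vanishes at $z_i$ for all $i\in E$. This is equivalent to $\prod_{i\in E}L_i\in W$, and hence to
$$
\sum_{i\in E}i\equiv1+\cdots+k\pmod{q+1}.
$$
By \eqref{interval}, there is exactly one such $E$.

For the last statement take $k=r=\lfloor\sqrt q\rfloor$. The complement of $E$ is a basis, and the coordinates of the vectors of $E$ with respect to this basis form the required matrix.
\end{proof}

We need one fact about elliptic curves, which follows from the results of Waterhouse \cite{Waterhouse1969} and R\"uck \cite{Ruck1987}. If $\tau$ is an integer prime to $p$ with $|\tau|\leqslant2\sqrt q$, then there is an elliptic curve over $\F_q$ whose group of rational points is cyclic of order $q+1-\tau$.

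\begin{lemma}\label{elliptic}
If $q$ is a square, $k,r\geqslant2$ and $kr\leqslant q+\sqrt q+1$, then there are $k+r$ vectors of $\V_k(\F_q)$ with exactly one singular $k$-subset.
\end{lemma}

\begin{proof}
Taking $\tau=-(\sqrt q+1)$, we obtain an elliptic curve with a rational point $R$ of order $m=q+\sqrt q+2$. Since $k+r\leqslant kr<m$, the points $R_i=iR$, $1\leqslant i\leqslant k+r$, are distinct. Let $W$ be the space of sections of the line bundle of the divisor $(R_1)+\cdots+(R_k)$. It has dimension $k$, by the Riemann--Roch theorem. Evaluation at $R_i$ defines, up to a scalar, a vector $v_i$ of the dual space of $W$.

A $k$-set $E$ is singular if and only if $\sum_{i\in E}(R_i)$ is linearly equivalent to $(R_1)+\cdots+(R_k)$. By the group law, this says that $\sum_{i\in E}i\equiv1+\cdots+k$ modulo $m$. The lemma follows from \eqref{interval}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{matroid}]
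Part (i) is Lemma~\ref{torus}.

If $k>b$ and $r>a$, then $\binom{k+r-a-b}{k-b}\geqslant2$, so the first statement of (ii) follows from Theorem~\ref{main}. Suppose that $(k-1)(r-1)\geqslant pq$, and let $b$ be the largest divisor of $q$ which is at most $k-1$. If $b=q$, then $a=1<r$. Otherwise $pb>k-1$, and so $a=q/b<pq/(k-1)\leqslant r-1$. This proves (ii).

For (iii), put $a=b=\sqrt q$. The matroid $P_{a+1,a+1}$ is not representable, by (ii). Deleting or contracting one element gives $P_{a+1,a}$, $P_{a,a+1}$, or a uniform matroid of rank $a$ or $a+1$ on $2a+1$ elements. The first two are representable by Lemma~\ref{elliptic}. The uniform matroids are represented by points of a normal rational curve, since $2a+1\leqslant q+1$. So every proper minor is representable.
\end{proof}

\section{Comments}

This article does not settle the MDS conjecture for odd $q$, nor does it classify the arcs of size $q+1$. What Theorem~\ref{main} adds to those problems is a quantitative form of every non-existence result. For example, together with \cite{CH2026} it shows that if $q=ab$ is even, $4\leqslant k\leqslant q-2$ and $b\leqslant k\leqslant q+2-a$, then any $q+2$ vectors of $\V_k(\F_q)$ have at least $\binom{q+2-a-b}{k-b}$ singular $k$-subsets.

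The results also shorten the verification that a code is MDS. Over $\F_{256}$, Cauchy matrices give matrices of order $128$ without a zero minor, yet by Theorem~\ref{minors} no minor of order greater than $16$ ever has to be computed. If $q$ is a square, $n=2k$ and $k\geqslant2\sqrt q$, then Theorem~\ref{main} shows that, in a collection which is not an arc, the proportion of singular $k$-subsets is at least
$$
\binom{2k-2\sqrt q}{k-\sqrt q}\Big/\binom{2k}{k}\geqslant16^{-\sqrt q}.
$$
So $2^{O(\sqrt q)}$ random determinants decide the question with high probability, whereas the definition involves $\binom{2k}{k}$ determinants and $k$ may be as large as $q/2$.

The method needs the field to have a non-trivial automorphism. When $q$ is prime, the only factorisations are $q\cdot1$ and $1\cdot q$, and Lemma~\ref{notone} reduces to the pigeonhole principle and its dual. When $q$ is an odd power of $p$, Theorem~\ref{minors} leaves a factor of $\sqrt p$ between the upper and lower bounds. It would be interesting to know whether there is an absolute constant $c$ such that $P_{k,r}$, with $k,r\geqslant2$, is not representable over any field $\F_q$ with $kr>cq$. Theorem~\ref{matroid} shows that there is such a constant for each fixed characteristic.

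\end{document}
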